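\documentclass[preprint,10pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\e}{\mathrm e}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\aper}{a^{\per}}
\newcommand{\bper}{b^{\per}}
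\newcommand{\mper}{m^{\per}}
\newcommand{\Aper}{A^{\per}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}

\begin{frontmatter}

\title{A first-order proof of the two-dimensional local-defect reduction\\
for scalar non-divergence advection--diffusion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the divergence-form reduction of Huang and Ma for planar operators
\[
 Lu=-a:D^2u+b\cdot\nabla u,\qquad a=\aper+a^{\e},\qquad b=\bper+b^{\e},
\]
with H\"older coefficients, a centered periodic drift, and defects in $L^M(\R^2)$, $1<M<2$.
The equation is treated as a first-order system for $V=\nabla u$ in which $\curl V$ is also
prescribed. The Liouville theorem needed to invert this system follows from the maximum principle
and one integration by parts on a disc. A single duality argument then produces both the invariant
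density $m$ and the skew-symmetric field $B$ in
\[
 mLu=-\diverg\bigl((ma-B)\nabla u\bigr),
\]
with defects in $L^{2M/(2-M)}\cap C^{0,\beta}_{\unif}$. The whole-space estimate and the correctors
are recovered in their full range. Harmonic coordinates, blow-down limits and Piola transforms are
not needed. Apart from textbook material, the only input is the periodic $L^p$ estimate of
Avellaneda and Lin.
\end{abstract}

\begin{keyword}
homogenization \sep local defects \sep invariant measure \sep Liouville theorem \sep
first-order elliptic system \sep duality
\MSC[2020] 35B27 \sep 35J15 \sep 35J46 \sep 35B53
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper concerns the uniformly elliptic operator
\begin{equation}\label{eq:L}
 Lu=-a:D^2u+b\cdot\nabla u,\qquad a=\aper+a^{\e},\qquad b=\bper+b^{\e},
\end{equation}
on $\R^2$. All coefficients are bounded and H\"older continuous. The background $(\aper,\bper)$ is
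periodic, and its invariant density $\mper$ satisfies $\avg{\mper\bper}=0$. The perturbation is
localized in the sense that
\[
 a^{\e}\in L^r(\R^2),\qquad b^{\e}\in L^s(\R^2),\qquad 1<r,s<2 .
\]
The problem is to find a positive function $m$ and a skew-symmetric field $B$, each periodic up to a
localized defect, such that
\begin{equation}\label{eq:goal}
 \diverg B=mb+\diverg(ma),\qquad\text{and hence}\qquad
 mLu=-\diverg\bigl((ma-B)\nabla u\bigr).
\end{equation}

For periodic coefficients, whole-space $L^p$ estimates go back to Avellaneda and Lin \cite{AL}.
Blanc, Le Bris and Lions extended them to local defects \cite{BLL1}, and Blanc, Josien and Le Bris
derived convergence rates for divergence-form equations \cite{BJL}. The reduction \eqref{eq:goal}
connects \eqref{eq:L} with that theory. Blanc, Le Bris and Lions obtained it for $d\ge3$
\cite{BLL}; see \cite{HM} for the corrections made in their erratum. They prove a whole-space
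estimate by continuation from the periodic operator and then construct $m$ by duality.

Huang and Ma \cite{HM} settled the planar case, in which two steps need new arguments. One is the
Liouville theorem that closes the continuation, since the proof in \cite{BLL} passes through an
exponent $q<d/2$. The other is the bound on the defect of $B$. Huang and Ma first remove the periodic
drift by harmonic coordinates, which form a global diffeomorphism by theorems of Alessandrini and
Nesi. They prove the Liouville theorem by a blow-down along selected scales, using Mooney's
estimates for critical drifts, viscosity homogenization and removal of a singularity. They then
build $B$ by a Hodge estimate in the new coordinates and a Piola pull-back. We prove the same
results in the original variables, by two simpler mechanisms.

The first mechanism is an energy inequality on discs. Suppose that $Lu=0$ and
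$\nabla u\in W^{1,p}(\R^2)$ with $p>2$, and let $E(\rho)=\int_{B_\rho}|\nabla u|^2$. In the plane, the
exponent bootstrap of \cite{BLL} stops just short of $\nabla u\in L^2$. It does show that $E$ grows
more slowly than every positive power, and that $u$ solves a divergence-form equation with an
$L^1$ source. This is enough. By the maximum principle, the oscillation of $u$ on a disc is at most
the integral of $|\nabla u|$ over its boundary. Unless $u$ is constant, integration by parts then
gives
\[
 E(\rho)\le C\rho E'(\rho)\qquad\text{for large }\rho,
\]
which forces power growth.

The second mechanism removes the separate construction of $B$. A skew-symmetric $2\times2$ field
has a single free entry $\psi$. The first equation in \eqref{eq:goal} says exactly that $(m,\psi)$
solves the homogeneous adjoint of the system
\begin{equation}\label{eq:system}
 -a_{ij}\partial_iV_j+b\cdot V=f,\qquad \curl V=g.
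\end{equation}
For $g=0$ this system is the equation $Lu=f$. Allowing $g\ne0$ does not change the kernel, so the
same Liouville theorem inverts it. Duality in $f$ gives the defect of $m$, and duality in $g$ gives
the defect of $\psi$ in the same Lebesgue space. We therefore never have to estimate a potential of
the slowly decaying term $(m-\mper)\bper$, the term that harmonic coordinates eliminate in
\cite{HM}.

The theorems below are those of \cite{HM}; our contribution is the proof. The continuation scheme,
the bootstrap and the scalar duality argument come from \cite{BLL1,BLL}. Writing a planar equation
as a first-order system for the gradient is classical \cite{AIM}. The oscillation bound on circles
goes back to Lebesgue \cite{Lebesgue} and is used for equations with drift in \cite{SSSZ}.
Differential inequalities for the Dirichlet energy go back to Morrey \cite{Morrey}, and lattice
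differences are a standard device in periodic Liouville theorems \cite{MS}. The regularity and
positivity of adjoint solutions are known \cite{Sjogren,Bauman,BS}. We include short proofs of what
we need, so that this theory is not a prerequisite. They use the usual heat-kernel description of
H\"older spaces and a convex truncation that also appears in \cite[Section~3.2]{DKL}.

The statements are collected in Section~\ref{sec:main}. Section~\ref{sec:system} inverts
\eqref{eq:system} and deduces the scalar estimate and the correctors. Section~\ref{sec:measure}
constructs $(m,\psi)$, and Section~\ref{sec:reduction} reads off the reduction.

\section{Assumptions and main results}\label{sec:main}

We use the summation convention and write $(\diverg Q)_j=\partial_iQ_{ij}$ and
$\curl V=\partial_1V_2-\partial_2V_1$. Periodic means $\Z^2$-periodic, and $\avg{\cdot}$ is the mean
over $\T^2=\R^2/\Z^2$. Function spaces are taken over $\R^2$ unless a domain is shown, and are
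understood componentwise. The disc of center $z$ and radius $\rho$ is $B_\rho(z)$, and
$B_\rho=B_\rho(0)$. The remaining notation is as follows.

\begin{center}
\begin{tabular}{ll}
\toprule
\textbf{Symbol} & \textbf{Meaning}\\
\midrule
$C^{0,\beta}_{\unif}$ & bounded, uniformly $\beta$-H\"older functions
 (so $C^{0,\beta}_{\unif}\subset L^\infty$)\\
$L^\sigma_{\unif}$ & functions with $\|v\|_{(\sigma)}:=\sup_z\|v\|_{L^\sigma(B_1(z))}<\infty$\\
$X_p$, $2<p<\infty$ & vector fields in $W^{1,p}(\R^2)$\\
$Y_p$, $2<p<\infty$ & $L^q\cap L^p$ with the sum norm, where $1/q=1/p+1/2$\\
$J$ & the skew-symmetric $2\times2$ matrix with $J_{12}=1$\\
$V^\perp$ & $(-V_2,V_1)$\\
\bottomrule
\end{tabular}
\end{center}

We shall often use that a uniformly continuous function in $L^\sigma$, $\sigma<\infty$, tends to
zero at infinity. By Morrey's embedding this applies to every element of $X_p$.

\begin{assumption}[Coefficients]\label{ass:coeff}
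For some $\tau\in(0,1)$, the fields $\aper,\bper,a^{\e},b^{\e}$ belong to $C^{0,\tau}_{\unif}$. The
first two are periodic, while $a^{\e}\in L^r$ and $b^{\e}\in L^s$ with $1<r,s<2$. For $t\in[0,1]$ put
\[
 a_t=\aper+ta^{\e},\qquad b_t=\bper+tb^{\e},\qquad L_t=-a_t:D^2+b_t\cdot\nabla .
\]
Each $a_t$ is symmetric, and $\lambda I\le a_t\le\Lambda I$ for fixed $0<\lambda\le\Lambda$.
\end{assumption}

Thus $L=L_1$. We set
\[
 M=\max\{r,s\}\in(1,2),\qquad M^*=\frac{2M}{2-M},\qquad M'=\frac{M}{M-1}>2 .
\]
An \emph{adjoint solution} for $L_t$ is a function $m\in L^1_{\loc}$ with $\int mL_t\varphi=0$ for all
$\varphi\in C_c^\infty$.

Recall the Fredholm alternative on the torus. For $2<p<\infty$, the map
$L_0:W^{2,p}(\T^2)\to L^p(\T^2)$ has index zero. By the strong maximum principle, its kernel consists
of the constants and its range contains no nonzero $f\ge0$. The range is therefore
$\{f:\avg{\mper f}=0\}$ for a unique periodic adjoint solution $\mper\ge0$ with $\avg{\mper}=1$.

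\begin{assumption}[Centering]\label{ass:center}
The periodic drift satisfies $\avg{\mper\bper}=0$.
\end{assumption}

Both assumptions are in force from now on.

\begin{theorem}[Liouville theorem]\label{thm:liouville}
Let $t\in[0,1]$ and $2<p<\infty$. Every solution $u\in W^{2,p}_{\loc}$ of $L_tu=0$ in $\R^2$ with
$\nabla u,D^2u\in L^p$ is constant.
\end{theorem}

\begin{theorem}[Central estimate]\label{thm:central}
Let $1<q<2$ and $1/q^*=1/q-1/2$. Given $t\in[0,1]$ and $f\in L^q\cap L^{q^*}$, there is a solution of
$L_tu=f$ with $\nabla u,D^2u\in L^{q^*}$. It is unique up to an additive constant, and
\[
 \|\nabla u\|_{L^{q^*}}+\|D^2u\|_{L^{q^*}}\le C_q\bigl(\|f\|_{L^q}+\|f\|_{L^{q^*}}\bigr),
\]
where $C_q$ does not depend on $t$ or $f$.
\end{theorem}

\begin{theorem}[Correctors]\label{thm:correctors}
For each $\xi\in\R^2$, the equation $Lw_\xi=-b\cdot\xi$ has a solution
$w_\xi=w_\xi^{\per}+w_\xi^{\e}$ such that $w_\xi^{\per}\in C^{2,\tau}(\T^2)$,
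$\nabla w_\xi^{\e},D^2w_\xi^{\e}\in L^{M^*}$, and $w_\xi^{\e}(x)=o(|x|)$ as $|x|\to\infty$.
\end{theorem}

\begin{theorem}[Invariant measure]\label{thm:inv}
The operator $L$ has exactly one adjoint solution $m=\mper+m^{\e}$ with $m^{\e}\in L^{M^*}$. It
satisfies
\[
 m^{\e}\in C^{0,\beta}_{\unif}\quad\text{for all }\beta\in(0,\tau),\qquad
 \lim_{|x|\to\infty}m^{\e}(x)=0,\qquad \inf_{\R^2}m>0 .
\]
\end{theorem}

\begin{theorem}[Divergence-form reduction]\label{thm:reduction}
Let $m$ be as in Theorem~\ref{thm:inv}, and let $0<\beta<\tau$. There are skew-symmetric fields
$B^{\per}\in C^{0,\beta}(\T^2)$ and $B^{\e}$ such that $B=B^{\per}+B^{\e}$ and $A=ma-B$ satisfy, in
distributions,
\[
 \diverg B=mb+\diverg(ma),\qquad mLu=-\diverg(A\nabla u)\quad\text{for all }u\in W^{2,1}_{\loc}.
\]
The matrices $A$ and $\Aper=\mper\aper-B^{\per}$ are uniformly coercive. The defects $B^{\e}$ and
$A^{\e}=A-\Aper$ lie in $L^{M^*}\cap L^\infty\cap C^{0,\beta}_{\unif}$ and tend to zero at infinity.
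\end{theorem}

\begin{remark}[Relation with the statements of Huang and Ma]\normalfont
These results contain Theorems~2.6 and 2.8--2.11 and Corollary~4.2 of \cite{HM}. The reduction is
stated there for any positive invariant density whose defect lies in $L^{M^*}\cap L^\infty$. By the
uniqueness in Theorem~\ref{thm:inv}, such a density is our $m$. The remaining theorem of that paper,
Theorem~2.5, sets up the harmonic coordinates. We neither use nor reprove it.
\end{remark}

\section{First-order system, Liouville theorem and central estimate}\label{sec:system}

\subsection{Classical tools}

We use the following results. Here $\Omega$ is a disc.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T:int} \emph{Interior estimate} \cite[Theorem~9.11]{GT}. For $1<p<\infty$ and
$u\in W^{2,p}_{\loc}$,
\[
 \|D^2u\|_{L^p(B_1(z))}\le C\bigl(\|a_t:D^2u\|_{L^p(B_2(z))}+\|u\|_{L^p(B_2(z))}\bigr),
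\]
uniformly in $z$ and $t$. Subtracting the mean of $u$ and using Poincar\'e's inequality gives
\begin{equation}\label{eq:interior}
 \|D^2u\|_{L^p(B_1(z))}\le C\bigl(\|L_tu\|_{L^p(B_2(z))}+\|\nabla u\|_{L^p(B_2(z))}\bigr).
\end{equation}

\item\label{T:max} \emph{Maximum principle} \cite[Theorem~9.1]{GT}. A solution
$u\in W^{2,2}_{\loc}(\Omega)\cap C(\overline\Omega)$ of $L_tu=0$ attains its extrema on
$\partial\Omega$.

\item\label{T:dir} \emph{Dirichlet problem} \cite[Corollary~9.18, Theorems~6.14 and~3.5]{GT}. For
$f\in L^p(\Omega)$, $2<p<\infty$, and continuous boundary data, $L_tu=f$ has a solution in
$W^{2,p}_{\loc}(\Omega)\cap C(\overline\Omega)$. If the boundary data vanish and
$0\le f\in C_c^\infty(\Omega)$ is nonzero, then $u\in C^2(\overline\Omega)$ and $u>0$ in $\Omega$.

\item\label{T:N} \emph{Newtonian field.} Let $N$ be convolution with $x/(2\pi|x|^2)$. By the
Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities \cite[Chapters~II and~V]{Stein},
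$N:Y_p\to X_p$ is bounded. Moreover $\diverg Ng=\curl (Ng)^\perp=g$.

\item\label{T:AL} \emph{Periodic $L^p$ estimate} (\cite[Theorem~A]{AL}; see also
\cite[Chapter~4]{Shen}). Let $Q$ be a periodic, H\"older continuous, uniformly coercive matrix
field, not necessarily symmetric. For $2<p<\infty$ and $F\in L^p$, the equation
$-\diverg(Q\nabla u)=\diverg F$ has a solution $u\in W^{1,p}_{\loc}$ with
$\|\nabla u\|_{L^p}\le C\|F\|_{L^p}$.
\end{enumerate}

\subsection{Adjoint pairs and the periodic system}

For a vector field $V$, put
\[
 \cL_tV=-(a_t)_{ij}\partial_iV_j+b_t\cdot V,\qquad \cT_tV=(\cL_tV,\curl V),\qquad
 KV=-a^{\e}_{ij}\partial_iV_j+b^{\e}\cdot V .
\]
Then $\cL_t=\cL_0+tK$ and $\cT_t\nabla u=(L_tu,0)$. Since $a^{\e},b^{\e}\in L^M\cap L^\infty$,
H\"older's inequality gives
\begin{equation}\label{eq:K}
 \|KV\|_{L^\sigma}\le C\|V\|_{X_p}\qquad\text{if }\sigma\ge1\text{ and }
 \frac1p\le\frac1\sigma\le\frac1p+\frac1M .
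\end{equation}
In particular $K:X_p\to Y_p$ is bounded, and this uses only the $L^2$ and $L^\infty$ norms of the
defects. Outside $B_\rho$ both norms tend to zero as $\rho\to\infty$. Hence
\begin{equation}\label{eq:tail}
 \|KV\|_{Y_p}\le C\|V\|_{W^{1,p}(B_\rho)}+\delta(\rho)\|V\|_{X_p},\qquad
 \lim_{\rho\to\infty}\delta(\rho)=0 .
\end{equation}

\begin{definition}
Functions $m,\psi\in L^1_{\loc}$ form an \emph{adjoint pair} for $L_t$ if
\begin{equation}\label{eq:pair}
 \int_{\R^2}\bigl(m\,\cL_tV+\psi\curl V\bigr)=0\qquad\text{for all }V\in C_c^\infty(\R^2;\R^2).
\end{equation}
\end{definition}

Since $\curl V=J_{ij}\partial_iV_j$, condition \eqref{eq:pair} is the weak form of
\begin{equation}\label{eq:stream}
 \diverg(\psi J)=mb_t+\diverg(ma_t),\qquad\text{where }\diverg(\psi J)=(\nabla\psi)^\perp .
\end{equation}
The choice $V=\nabla\varphi$ shows that $m$ is an adjoint solution. If $m$ and $\psi$ are bounded,
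density allows the test field $\varphi V$ with $\varphi\in C_c^\infty$ and $V\in W^{1,1}_{\loc}$. We have
$\cL_t(\varphi V)=\varphi\cL_tV-\nabla\varphi\cdot a_tV$ and
$\curl(\varphi V)=\varphi\curl V+\nabla\varphi\cdot JV$, so
\begin{equation}\label{eq:identity}
 m\,\cL_tV+\psi\curl V=-\diverg\bigl((ma_t-\psi J)V\bigr)\qquad\text{for all }V\in W^{1,1}_{\loc}.
\end{equation}

The periodic adjoint pair is classical. To recall its construction we use
Lemmas~\ref{lem:regularity} and~\ref{lem:positivity}, whose proofs rely only on \ref{T:int} and
\ref{T:dir}. By these lemmas, $\mper$ is positive and H\"older continuous. The field
$\mper\bper+\diverg(\mper\aper)\in H^{-1}(\T^2)$ is divergence free, and its mean vanishes by
Assumption~\ref{ass:center}. By Fourier series it equals $(\nabla\psi^{\per})^\perp$ for a unique
$\psi^{\per}\in L^2(\T^2)$ of mean zero. Thus $(\mper,\psi^{\per})$ is an adjoint pair for $L_0$, and
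Lemma~\ref{lem:regularity} places both functions in $C^{0,\beta}_{\unif}$ for every $\beta<\tau$.
Consequently \ref{T:AL} applies to
\[
 \Aper=\mper\aper-\psi^{\per}J .
\]

\begin{lemma}[Periodic system]\label{lem:periodic}
Let $p,\tilde p\in(2,\infty)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $V\in X_p+X_{\tilde p}$ and $\cT_0V=0$, then $V=0$.
\item There is a bounded linear map $S_p:Y_p^2\to X_p$ with $\cT_0S_p(f,g)=(f,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $V=\nabla u$ with $L_0u=0$, and $V$ tends to zero at infinity. For $k\in\Z^2$, the
function $u(\cdot+k)-u$ solves the same equation and tends to zero at infinity. It vanishes by
\ref{T:max}. So $V$ is periodic, and therefore zero.

(ii) Let $W=(Ng)^\perp$, so that $\curl W=g$. By \ref{T:N} and \ref{T:AL}, there is
$u\in W^{1,p}_{\loc}$ with
\[
 -\diverg(\Aper\nabla u)=\diverg\bigl(\Aper W+N(\mper f+\psi^{\per}g)\bigr),\qquad
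 \|W\|_{X_p}+\|\nabla u\|_{L^p}\le C\|(f,g)\|_{Y_p^2}.
\]
Applying \eqref{eq:identity} to $W$ turns this equation into
\begin{equation}\label{eq:weak}
 -\diverg(\Aper\nabla u)=\mper(f-\cL_0W).
\end{equation}
We check that $u$ is a strong solution. It is continuous because $p>2$. On any disc $\Omega$, use
\ref{T:dir} to solve $L_0v=f-\cL_0W$ with $v=u$ on $\partial\Omega$. By \eqref{eq:identity}, $v$ also
satisfies \eqref{eq:weak} in $\Omega$. Testing the equation for $u-v$ with the compactly supported
functions $(\pm(u-v)-\eps)_+$, $\eps>0$, gives $u=v$. Hence $u\in W^{2,p}_{\loc}$ and
$L_0u=f-\cL_0W$.

Summing the $p$th power of \eqref{eq:interior} over $z\in\Z^2$ now gives
$\|D^2u\|_{L^p}\le C\|(f,g)\|_{Y_p^2}$. Set $S_p(f,g)=W+\nabla u$. This map is linear by (i).
\end{proof}

\subsection{The Liouville theorem}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Let $V=\nabla u\in X_p$ and $E(\rho)=\int_{B_\rho}|V|^2$. Since $V$ is continuous, $E$ is of class
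$C^1$.

\emph{Step 1: the energy grows more slowly than every power.} Suppose that $2<\tilde p\le p$ and
\[
 \frac1{\tilde p}\le\frac1p+\Bigl(\frac1M-\frac12\Bigr).
\]
Then $KV\in Y_{\tilde p}$ by \eqref{eq:K}. As $\cT_0V=(-tKV,0)$, Lemma~\ref{lem:periodic} gives
$V=S_{\tilde p}(-tKV,0)\in X_{\tilde p}$. The gain $1/M-1/2$ is a fixed positive number, so finitely
many repetitions give $V\in X_\sigma$ for any prescribed $\sigma\in(2,p]$. By H\"older's inequality,
\begin{equation}\label{eq:slow}
 E(\rho)\le C_\sigma\,\rho^{2-4/\sigma}\qquad\text{for every }\sigma\in(2,p].
\end{equation}
Choosing $\sigma\le M'$, we also get $KV\in L^1$ from \eqref{eq:K}. Thus, by \eqref{eq:identity},
\begin{equation}\label{eq:L1}
 -\diverg(\Aper\nabla u)=h,\qquad h:=-t\,\mper KV\in L^1 .
\end{equation}

\emph{Step 2: a nonconstant solution has power growth.} Put
$\ell(\rho)=\int_{\partial B_\rho}|\nabla u|$. The maximum principle for $L_t$ and the
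Cauchy--Schwarz inequality give
\begin{equation}\label{eq:circle}
 \osc_{B_\rho}u=\osc_{\partial B_\rho}u\le\ell(\rho),\qquad \ell(\rho)^2\le2\pi\rho E'(\rho).
\end{equation}
Multiply \eqref{eq:L1} by $u-u(0)$ and integrate by parts on $B_\rho$. This is justified by radial
cutoffs, because $\Aper\nabla u$ is continuous. With $c=\lambda\min\mper>0$, we obtain
\[
 cE(\rho)\le\int_{B_\rho}(u-u(0))\,h
 +\int_{\partial B_\rho}(u-u(0))\,\frac x\rho\cdot\Aper\nabla u
 \le\|h\|_{L^1}\ell(\rho)+\|\Aper\|_{L^\infty}\ell(\rho)^2 .
\]
If $u$ is not constant, choose $\rho_0$ with $\osc_{B_{\rho_0}}u>0$. Then $E(\rho_0)>0$, and
\eqref{eq:circle} bounds $\ell$ from below on $[\rho_0,\infty)$ by a positive constant. The linear
term in $\ell$ is therefore at most a constant times $\ell^2$, and
\[
 E(\rho)\le C_1\,\rho E'(\rho)\qquad(\rho\ge\rho_0).
\]
Hence $E(\rho)\ge E(\rho_0)(\rho/\rho_0)^{1/C_1}$. This contradicts \eqref{eq:slow} when $\sigma$ is
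close enough to $2$.
\end{proof}

\subsection{The central estimate}

\begin{lemma}[Perturbed system]\label{lem:system}
Let $2<p<\infty$ and $t\in[0,1]$. For every $(f,g)\in Y_p^2$ there is exactly one $V\in X_p$ with
$\cT_tV=(f,g)$, and
\begin{equation}\label{eq:apriori}
 \|V\|_{X_p}\le C\|\cT_tV\|_{Y_p^2}
\end{equation}
with $C$ independent of $t$.
\end{lemma}

\begin{proof}
We first prove \eqref{eq:apriori} for all $V\in X_p$ with $\cT_tV\in Y_p^2$, which also gives
uniqueness. If it fails, there are $t_n$ and $V_n$ with $\|V_n\|_{X_p}=1$ and $\cT_{t_n}V_n\to0$ in
$Y_p^2$. Along a subsequence, $t_n\to t$ and $V_n\rightharpoonup V$ in $X_p$. Then $\cT_tV=0$. So $V$
is a gradient, and $V=0$ by Theorem~\ref{thm:liouville}. Rellich's theorem gives $V_n\to0$ in
$L^p_{\loc}$.

Write $V_n=W_n+\nabla u_n$ with $W_n=(N\curl V_n)^\perp$. By \ref{T:N}, $W_n\to0$ in $X_p$. Hence
$\nabla u_n$ and $L_{t_n}u_n$ tend to zero in $L^p_{\loc}$, and \eqref{eq:interior} gives $V_n\to0$
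in $W^{1,p}_{\loc}$. By \eqref{eq:tail}, $KV_n\to0$ in $Y_p$. Lemma~\ref{lem:periodic} now yields
\[
 V_n=S_p\bigl(\cT_{t_n}V_n-t_n(KV_n,0)\bigr)\to0\quad\text{in }X_p,
\]
a contradiction.

For existence, consider the bounded operators $\cT_tS_p=\mathrm{Id}+t(KS_p,0)$ on $Y_p^2$. By
\eqref{eq:K} and \eqref{eq:apriori},
\[
 \|F\|_{Y_p^2}\le\|\cT_tS_pF\|_{Y_p^2}+C\|S_pF\|_{X_p}\le C'\|\cT_tS_pF\|_{Y_p^2},
\]
uniformly in $t$. The operator for $t=0$ is the identity, so all of them are onto by the method of
continuity \cite[Theorem~5.2]{GT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Take $p=q^*$ and $g=0$ in Lemma~\ref{lem:system}, and write the curl-free field $V$ as $\nabla u$.
\end{proof}

\subsection{Correctors}

\begin{proof}[Proof of Theorem~\ref{thm:correctors}]
By Assumption~\ref{ass:center}, the equation $L_0w_\xi^{\per}=-\bper\cdot\xi$ has a periodic
solution, which is $C^{2,\tau}$ by Schauder theory. The function $f=-K(\xi+\nabla w_\xi^{\per})$
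lies in $L^M\cap L^\infty$. Let $w_\xi^{\e}$ solve $Lw_\xi^{\e}=f$, as in Theorem~\ref{thm:central}
with $q=M$. Then
\[
 L(w_\xi^{\per}+w_\xi^{\e})=-\bper\cdot\xi+K\nabla w_\xi^{\per}+f=-b\cdot\xi .
\]
The gradient $\nabla w_\xi^{\e}\in X_{M^*}$ tends to zero at infinity, so $w_\xi^{\e}(x)=o(|x|)$.
\end{proof}

\section{The invariant measure}\label{sec:measure}

We begin with two facts about adjoint solutions. In their proofs, $t\in[0,1]$ is fixed and omitted
from the notation.

\begin{lemma}[Adjoint regularity]\label{lem:regularity}
Let $0<\beta<\tau$. Every adjoint solution $m\in L^1_{\unif}$ for $L_t$ belongs to
$C^{0,\beta}_{\unif}$. If, in addition, $(m,\psi)$ is an adjoint pair with $\psi\in L^1_{\unif}$, then
$\psi\in C^{0,\beta}_{\unif}$.
\end{lemma}

\begin{proof}
Let $G_\eps(x)=(4\pi\eps)^{-1}e^{-|x|^2/(4\eps)}$ and $v_\eps=G_\eps*v$. For $0<\eps\le2$,
$\alpha\ge0$ and $1\le\sigma\le\nu\le\infty$, we have the elementary bounds
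\begin{equation}\label{eq:heat}
 \begin{gathered}
 |x|^\alpha|D^kG_\eps(x)|\le C\eps^{(\alpha-k)/2}G_{2\eps}(x),\\
 \|v_\eps\|_{(\nu)}\le C\eps^{1/\nu-1/\sigma}\|v\|_{(\sigma)},\qquad
 \|v_\eps\|_{C^{0,\beta}_{\unif}}\le C\eps^{-\beta/2}\|v\|_{L^\infty}.
 \end{gathered}
\end{equation}
For the second one, restrict $G_\eps$ to each unit square, apply Young's inequality and sum. Also,
for $v\in L^1_{\unif}$,
\begin{equation}\label{eq:reproduce}
 v=v_1-\lim_{\delta\downarrow0}\int_\delta^1\Delta v_\eps\,d\eps\quad\text{in }L^1_{\loc},\qquad
 \Delta v_\eps=G_{\eps/2}*\Delta v_{\eps/2}.
\end{equation}
It follows that $v\in C^{0,\beta}_{\unif}$ as soon as, for some $\gamma>\beta$,
\begin{equation}\label{eq:criterion}
 \|\Delta v_\eps\|_{L^\infty}\le C\eps^{\gamma/2-1}\qquad(0<\eps\le1).
\end{equation}
Indeed, $\|\Delta v_\eps\|_{C^{0,\beta}_{\unif}}\le C\eps^{(\gamma-\beta)/2-1}$ is then integrable on
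$(0,1)$.

Since $m\in L^1_{\unif}$, the adjoint equation may be tested with $G_\eps(x-\cdot)$. This gives
\[
 a(x):D^2m_\eps(x)=\int\Bigl[\bigl(a(x)-a(y)\bigr):D^2G_\eps(x-y)
 -b(y)\cdot\nabla G_\eps(x-y)\Bigr]m(y)\,dy .
\]
Thus $|a:D^2m_\eps|\le C\eps^{\tau/2-1}G_{2\eps}*|m|$ for $\eps\le1$. By \ref{T:int} and
\eqref{eq:heat},
\begin{equation}\label{eq:gain}
 \|\Delta m_\eps\|_{(\nu)}\le C\eps^{\tau/2-1+1/\nu-1/\sigma}\|m\|_{(\sigma)}
 \qquad(1\le\sigma\le\nu,\ 1<\nu<\infty).
\end{equation}
By \eqref{eq:reproduce}, $m\in L^\sigma_{\unif}$ therefore implies $m\in L^\nu_{\unif}$ whenever
$1/\sigma-1/\nu<\tau/2$. Starting from $\sigma=1$, we reach any finite exponent in finitely many
steps. Now take $\sigma=\nu$ in \eqref{eq:gain} to get
\[
 \|\Delta m_\eps\|_{L^\infty}\le C\eps^{-1/\nu}\|\Delta m_{\eps/2}\|_{(\nu)}
 \le C\eps^{\tau/2-1-1/\nu}.
\]
As $\nu$ is arbitrarily large, $m$ satisfies \eqref{eq:criterion} for every $\gamma<\tau$. This
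proves the first assertion, for every $\beta<\tau$.

For the second, fix $\gamma\in(\beta,\tau)$. The curl of \eqref{eq:stream} reads
$\Delta\psi=\curl(mb+\diverg(ma))$. So $\Delta\psi_\eps$ is a sum of terms
$\pm\partial_kG_\eps*(mb_j)$ and $\pm\partial_{ik}G_\eps*(ma_{ij})$. Here $mb$ is bounded,
$ma\in C^{0,\gamma}_{\unif}$ and $\int\partial_{ik}G_\eps=0$. The first bound in \eqref{eq:heat}
then gives \eqref{eq:criterion} for $\psi$.
\end{proof}

\begin{lemma}[Adjoint positivity]\label{lem:positivity}
Let $m$ be a continuous adjoint solution for $L_t$ which is nonnegative outside a compact set. Then
either $m\equiv0$ or $m>0$ everywhere.
\end{lemma}

\begin{proof}
Let $\theta_\eps$ be a smooth convex function that vanishes on $(-\infty,\eps]$ and has
$\theta_\eps'=1$ on $[2\eps,\infty)$. If $\Omega$ is a disc and $\phi\in C^2(\overline\Omega)$ vanishes
on $\partial\Omega$, then $\theta_\eps(\phi)\in C_c^2(\Omega)$ is an admissible test function. Hence
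\begin{equation}\label{eq:green}
 \int_\Omega m\,\theta_\eps'(\phi)\,L\phi
 =\int_\Omega m\,\theta_\eps''(\phi)\,\nabla\phi\cdot a\nabla\phi .
\end{equation}
Take $\Omega$ containing the compact set. Given a nonzero $0\le f\in C_c^\infty(\Omega)$, let $\phi$
solve $L\phi=f$ with zero boundary values. By \ref{T:dir}, $\phi>0$ in $\Omega$. For small $\eps$ we
thus have $m\ge0$ on $\{\phi\le2\eps\}$, and the right side of \eqref{eq:green} is nonnegative.
Letting $\eps\downarrow0$ gives $\int mf\ge0$. So $m\ge0$ on $\R^2$.

It remains to show that the closed set $\{m=0\}$ is open. After an affine change of variables, we
may assume that $m(0)=0$ and $a(0)=I$. Use \eqref{eq:green} on $B_\rho$ with
$\phi=(\rho^2-|x|^2)/2$, and let $\eps\downarrow0$ in polar coordinates:
\[
 \int_{B_\rho}m\,(\operatorname{tr}a-b\cdot x)
 =\rho\int_{\partial B_\rho}m\,\frac{x\cdot ax}{|x|^2}.
\]
Since $m\ge0$ and $|a(x)-I|\le C|x|^\tau$, the mass $\mu(\rho)=\int_{B_\rho}m$ satisfies
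$\rho\mu'\le(2+C\rho^\tau)\mu$ for small $\rho$. Hence $\rho^{-2}e^{-C\rho^\tau/\tau}\mu(\rho)$ is
nonincreasing for small $\rho$. It is nonnegative, and its limit at $0$ is $\pi m(0)=0$. So $m$
vanishes near the origin.
\end{proof}

\begin{lemma}[Density and stream function]\label{lem:duality}
There are $m^{\e},\psi^{\e}\in L^{M^*}$, lying in $C^{0,\beta}_{\unif}$ for every $\beta<\tau$, such
that $m=\mper+m^{\e}$ and $\psi=\psi^{\per}+\psi^{\e}$ form an adjoint pair for $L$.
\end{lemma}

\begin{proof}
Take $p=M'$. The exponent $q$ with $1/q=1/p+1/2$ is conjugate to $M^*$, so the dual of $Y_p$ is
$L^{M^*}+L^M$. By \eqref{eq:K}, $K:X_p\to L^1$ is bounded. Lemma~\ref{lem:system} therefore shows that
\[
 (f,g)\longmapsto-\int\mper KV,\qquad\text{where }V\in X_p\text{ solves }\cT_1V=(f,g),
\]
is a bounded linear functional on $Y_p^2$. Represent it by $m^{\e},\psi^{\e}\in L^{M^*}+L^M$. For
$V\in C_c^\infty$, evaluation at $(f,g)=\cT_1V$ gives
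\[
 \int\bigl(m^{\e}\cL_1V+\psi^{\e}\curl V\bigr)=-\int\mper KV
 =-\int\bigl(\mper\cL_1V+\psi^{\per}\curl V\bigr).
\]
The second equality is \eqref{eq:pair} for the periodic pair. Thus $(m,\psi)$ is an adjoint pair for
$L$.

Both functions lie in $L^1_{\unif}$, so Lemma~\ref{lem:regularity} gives
$m^{\e},\psi^{\e}\in C^{0,\beta}_{\unif}$. Finally, a bounded function $v=v'+v''$ with
$v'\in L^{M^*}$ and $v''\in L^M$ belongs to $L^{M^*}$, because
$|v|\le|v'|+\min\{|v''|,\|v\|_{L^\infty}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $m$ be given by Lemma~\ref{lem:duality}. Its defect lies in $L^{M^*}\cap C^{0,\beta}_{\unif}$ and
so tends to zero at infinity. Hence $m\ge\frac12\min\mper>0$ outside a disc. By
Lemma~\ref{lem:positivity}, $m>0$ everywhere, and continuity gives $\inf m>0$.

The difference $v$ of two adjoint solutions in the stated class is an adjoint solution in $L^{M^*}$.
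By Lemma~\ref{lem:regularity} it is uniformly continuous, so it tends to zero at infinity. For every
$k\in\R$, the adjoint solution $m+kv$ is then positive outside a compact set, and hence everywhere by
Lemma~\ref{lem:positivity}. This is possible only if $v=0$.
\end{proof}

\section{Divergence-form reduction}\label{sec:reduction}

\subsection{The skew potential}

The potential has already been constructed together with the density.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
With the pair of Lemma~\ref{lem:duality}, put $B^{\per}=\psi^{\per}J$ and $B^{\e}=\psi^{\e}J$. The
equation for $\diverg B$ is \eqref{eq:stream}, and $mLu=-\diverg(A\nabla u)$ is \eqref{eq:identity}
with $V=\nabla u$. The functions $m^{\e}$, $\psi^{\e}$ and the entries of $a^{\e}$ lie in
$L^{M^*}\cap C^{0,\beta}_{\unif}$. So do $B^{\e}$ and
\[
 A^{\e}=m^{\e}\aper+ma^{\e}-B^{\e}.
\]
In particular both fields are bounded and tend to zero at infinity. The symmetric parts of $A$ and
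$\Aper$ are $ma$ and $\mper\aper$. They are bounded below by $\lambda(\inf m)I$ and
$\lambda(\min\mper)I$, which proves coercivity.
\end{proof}

\subsection{Where the restrictions enter}

The condition $M<2$ provides the gain $1/M-1/2$ in the Liouville theorem and makes $M'$ an admissible
exponent in the duality argument. The dimension is used in \eqref{eq:circle}, where the boundary of a
disc is a curve. It is also used in \eqref{eq:system}, where the curl is a scalar that can be
prescribed freely. As in \cite{HM}, nothing is asserted for $q\in\{1,2\}$ or for $M=2$.

\end{document}
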